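# A Kostant theorem for the periplectic Lie superalgebra, and the Spencer cohomology of odd metrics in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletaeva computed the second Spencer cohomology of the structures attached to an odd metric. Her computation rests on $H^2(\mathfrak n,\mathfrak{pe}(n+1))$, where $\mathfrak n\cong\mathbb C^{n|n}$ is the abelian nilradical of a maximal parabolic subalgebra. We determine the composition factors of $H^s(\mathfrak n,L)$ for every $s$, every $n$ and every finite-dimensional simple $\mathfrak{pe}(n+1)$-module $L$. The total cohomology is multiplicity-free and is given by an explicit rule on cap diagrams. We deduce the higher Spencer cohomology of all of Poletaeva's structures.

## 1. Results

### 1.1 Setting and previous work

We work over $\mathbb C$. Modules are considered up to change of parity, and $[a,b]$ denotes an interval of integers.

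Let $W$ have even basis $y_0,\dots,y_n$ and odd basis $\eta_0,\dots,\eta_n$. The Lie superalgebra $\mathfrak g=\mathfrak{pe}(n+1)$ is spanned by
$$A_{ab}=y_a\partial_{y_b}-\eta_b\partial_{\eta_a},\qquad B_{ab}=y_a\partial_{\eta_b}+y_b\partial_{\eta_a},\qquad C_{ab}=\eta_a\partial_{y_b}-\eta_b\partial_{y_a}.$$
Those with $a,b\ge1$ span $\mathfrak{pe}(n)$, with standard module $V=\langle y_a,\eta_a:a\ge1\rangle$. Put $h=A_{00}$ and $\tau=\sum_{a\ge1}A_{aa}$.

The element $h$ defines a grading $\mathfrak g=\mathfrak g_{-1}\oplus\dots\oplus\mathfrak g_2$. Here $\mathfrak g_0=\mathfrak{pe}(n)\oplus\mathbb Ch=\mathfrak{cpe}(n)$, and $\mathfrak n=\mathfrak g_{-1}=\langle A_{a0},C_{a0}:a\geq 1\rangle\cong V$ is abelian. Write $H^{k,s}(X)$ for the $k$-eigenspace of $h$ in $H^s(\mathfrak n,X)$.

Let $\mathfrak s=\mathfrak{spe}(n+1)$, so that $\mathfrak s_0=\mathfrak{spe}(n)\oplus\mathbb C(\tau-nh)$. Let $n\ge3$ and $\mathfrak{spe}(n)\subseteq\mathfrak a\subseteq\mathfrak g_0$. By [P, Ch. 1, Thm 1.2], the Cartan prolongation $\mathfrak a_*$ is $\mathfrak g$ if $\mathfrak a=\mathfrak g_0$, is $\mathfrak s$ if $\mathfrak a=\mathfrak s_0$, and is $\mathfrak n\oplus\mathfrak a$ otherwise. The Spencer cohomology of $\mathfrak a$ is $H^{k,s}_{\mathfrak a}=H^{k,s}(\mathfrak a_*)$.

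The best previous results known to me are these.

- Poletaeva's main theorem [P, Ch. 1, Thm 2.1] determines $H^{k,2}_{\mathfrak a}$; see also [LPS].
- Super analogues of the theorems of Kostant [K] and Borel–Weil–Bott are known for generic weights (see the survey [GN]) and for special families, such as tensor modules of $\mathfrak{gl}(m|n)$ [CKL].
- The decomposition numbers [B+] and irreducible characters [HK] of $\mathfrak{pe}(n)$ are known. They determine the Euler characteristic of $H^{k,\bullet}(L)$.
- Nehme [N] computed $\operatorname{Ext}^1$ between simple modules and showed that the category has no Koszul grading.

Theorem A below treats each individual degree and all simple coefficients, with no genericity assumption. Theorem B extends Poletaeva's theorem from $s=2$ to all $s\ge2$.

### 1.2 Arbitrary simple coefficients

Let $\mathcal F_r$ be the category of finite-dimensional $\mathfrak{pe}(r)$-modules that are integrable over $GL(r)$. Every finite-dimensional simple module lies in $\mathcal F_r$ after a twist by a character.

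The *weight* of a vector is the list of eigenvalues of the operators $-A_{aa}$. Highest weights refer to the subalgebra $\mathfrak u_r$ spanned by the $A_{ab}$ with $a>b$ and all the $C_{ab}$. The simple objects of $\mathcal F_r$ are the modules $L(\mu)$ with integers $\mu_1\ge\dots\ge\mu_r$. For example, $W=L(1,0,\dots,0)$, and $\mathfrak s=L(1,1,0,\dots,0)$ for $n\geq 2$.

A *diagram* is a finite subset of $\mathbb Z$. We also label $L(\mu)$ by the diagram $\{\mu_a+r-a:1\le a\le r\}$.

Read the elements of a diagram as opening brackets and all other integers as closing brackets. Matched pairs $(x,y)$ are called *caps*, and $x,y$ are *partners*. Unmatched integers are *free*. We use two operations.

- **Insertion.** The operator $\iota_k$ shifts all points $\ge k$ by $2$ and inserts the cap $(k,k+1)$:
$$\iota_k\beta=\{x\in\beta:x<k\}\cup\{k\}\cup\{x+2:x\in\beta,\ x\ge k\}.$$
For $K=\{k_1<\dots<k_l\}$ put $\iota_K=\iota_{k_l}\cdots\iota_{k_1}$.
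- **Jump.** Choose a cap $(x,y)$ of $\beta$ with $x<\max\beta<y$, and replace the element $x$ by $y-1$.

For example, $\{0,1,2\}$ has caps $(0,5),(1,4),(2,3)$. Its two jumps give $\{1,2,4\}$ and $\{0,2,3\}$.

Put $H^s_j(X)=H^{n-j,s}(X)$. For $X\in\mathcal F_{n+1}$ this is an object of $\mathcal F_n$.

**Theorem A.** *Let $n\ge1$ and $j\in\mathbb Z$. Let $\lambda$ and $\kappa$ be diagrams with $n+1$ and $n$ elements.*

1. *If $j\in\kappa$ and $j+1\notin\kappa$, then $L(\kappa)$ does not occur in $H_j^\bullet(L(\lambda))$.*
2. *Otherwise put*
$$\epsilon=|\kappa\cap\{j,j+1\}|,\qquad K=\{x\in\kappa:x\ge j+2\},\qquad \beta_0=\{x\in\kappa:x<j\}\cup[j,j+\epsilon].$$
*Then $[H_j^s(L(\lambda)):L(\kappa)]=1$ if $\lambda=\iota_K\beta$ for a diagram $\beta$ obtained from $\beta_0$ by exactly $s-\epsilon-|K|$ jumps. In all other cases the multiplicity is $0$.*

*The multiplicity is nonzero for at most one $s$. Thus $H^\bullet(\mathfrak n,L(\lambda))$ is a multiplicity-free $\mathfrak g_0$-module.*

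These modules need not be semisimple. Theorem A gives their composition factors, and does not describe the extensions between them.

### 1.3 Spencer cohomology

For $r\ge1$ and $t\in\mathbb Z$, let $\Phi_r(t)$ consist of the following weights, where exponents denote repetition:
$$\begin{array}{llll}
(1^t,0^{r-t})&\text{if }0\le t\le r,\qquad&(1^{t-2},0^{r-t+2})&\text{if }2\le t\le r,\\
(1^{r-1},r-t-1)&\text{if }t\ge r,&(1^{r-1},r-t+1)&\text{if }t\ge r+1.
\end{array}$$

**Theorem B.** *Let $n\ge3$, $s\ge2$ and $\mathfrak{spe}(n)\subseteq\mathfrak a\subseteq\mathfrak{cpe}(n)$.*

1. *$H^{k,s}_{\mathfrak a}=0$ for $k\ne s$, except that $H^{1,2}_{\mathfrak a}\cong V$ and $H^{2,3}_{\mathfrak a}\cong\mathbb C$ when $\mathfrak a$ is $\mathfrak{spe}(n)$ or $\mathfrak s_0$.*
2. *Put $\mathsf W_s=H^{s,s}_{\mathfrak s_0}$. There are exact sequences of $\mathfrak{pe}(n)$-modules*
$$0\to\mathsf R_s\to H^{s,s}_{\mathfrak{spe}(n)}\to\mathsf W_s\to0,\tag{I}$$
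$$0\to H^{s,s}_{\mathfrak a\cap\mathfrak s_0}\to H^{s,s}_{\mathfrak a}\to\mathsf F_s\to0\qquad(\mathfrak a\not\subseteq\mathfrak s_0).\tag{II}$$
3. *The modules $\mathsf F_s,\mathsf R_s,\mathsf W_s$ are multiplicity-free. Their composition factors have the following highest weights.*
   - *$\mathsf F_s$: the weights in $\Phi_n(s)$, omitting $(0^n)$ when $s=2$.*
   - *$\mathsf R_s$: the weights $(2,\nu)$ with $\nu\in\Phi_{n-1}(s-2)$, and also $(0^n)$ when $s=4$.*
   - *$\mathsf W_s$: the weights $(2,2,\nu)$ with $\nu\in\Phi_{n-2}(s-2)$, and also $(2,0^{n-1})$ when $s=4$. For $n=3$ there are in addition*
$$(2,-1,-1)\ \ (s=2,4),\qquad(2,0,2-s)\ \ (s\ge3),\qquad(2,0,4-s)\ \ (s\ge5).\tag{III}$$
4. *Sequence (I) splits for every $s\ge3$. Sequence (II) never splits, even over $\mathfrak{spe}(n)$.*

For $s=2$ this recovers Poletaeva's composition factors. She uses a different Borel subalgebra. In her notation $\mathsf R_2=X_{\varepsilon_1+\varepsilon_2}$, $\mathsf F_2=X_{2\varepsilon_1}$, and $\mathsf W_2=X_{2\varepsilon_1+2\varepsilon_2}$ for $n>3$, with a second factor for $n=3$. She proved that (I) does not split for $s=2$. Part 4 shows that this happens only in degree two.

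The idea of studying a functor through its commutation with translation functors is used in [GS], and in [ES] for the periplectic Duflo–Serganova functor. For $\mathfrak n$-cohomology the commutation fails, and a long exact sequence measures the failure. Iterating that sequence produces a sum over Temperley–Lieb words. We show that at most one word contributes, so nothing can cancel.

## 2. Known facts about translation functors

The Temperley–Lieb operator $e_i$ sends a diagram $\lambda$ to a diagram or to a symbol $\mathbf 0$.

If $(i,i+1)$ is a cap, or if both points are free, then $e_i\lambda=\mathbf 0$. Otherwise, make $(i,i+1)$ a cap and join the former partners of $i$ and $i+1$ to each other. If only one of the two had a partner, that partner becomes free. Then $e_i\lambda$ is the set of left ends of the resulting caps. All operators fix $\mathbf 0$, and multiplicities indexed by $\mathbf 0$ are zero.

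Directly from the definitions,
$$e_i^2=\mathbf 0,\qquad e_i\iota_{i+1}=\iota_i,\qquad e_ie_k=e_ke_i\ \text{ and }\ e_i\iota_k=\iota_ke_i\quad(k\ge i+2).\tag{1}$$
We also use three immediate observations.

- If $i\notin\lambda$ and $i+1\in\lambda$, then $e_i$ replaces $i+1$ by $i$.
- If all elements of $\lambda$ are less than $i$, then $e_i$ replaces the partner of $i$ by $i$. It gives $\mathbf 0$ if $i$ is free.
- Neither $e_i$ nor $\iota_i$ creates an element less than $i$.

For a $\mathfrak{pe}(r)$-module $X$, the operator
$$\Omega=\sum_{a,b}\Big(A_{ab}\otimes(y_b\partial_{y_a}+\eta_a\partial_{\eta_b})-B_{ab}\otimes\eta_b\partial_{y_a}+C_{ab}\otimes y_b\partial_{\eta_a}\Big)$$
is a natural module endomorphism of $X\otimes\mathbb C^{r|r}$ [B+, §4]. For $X\in\mathcal F_r$, let $T_iX$ be its generalized eigenspace with eigenvalue $r-1-i$. The functor $T_i$ is exact.

Our diagrams are those of [B+] reflected by $x\mapsto r-1-x$, and $T_i$ is their $\Theta_{r-1-i}$. We quote two results.

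**(F1)** [B+, §3.4]. Call a diagram *typical* if it contains no two consecutive integers. Let $\mathfrak c$ be the span of the $C_{ab}$, and let $L_0(\nu)$ be the simple $\mathfrak{gl}(r)$-module with diagram $\nu$. For typical $\nu$, the module $\Delta(\nu)=\operatorname{Ind}_{\mathfrak{gl}(r)\oplus\mathfrak c}^{\mathfrak{pe}(r)}L_0(\nu)$ is the projective cover of $L(\nu)$.

**(F2)** [B+, §§4 and 7.2]; for the cap description see [N, Props. 3.24 and 6.1]. The left adjoint of $T_i$ sends the projective cover of $L(\nu)$ to that of $L(e_i\nu)$, or to zero if $e_i\nu=\mathbf 0$. Hence
$$[T_iX:L(\nu)]=[X:L(e_i\nu)]\qquad(X\in\mathcal F_r).$$

In particular $T_i^2=0$. For a word $u=e_{i_1}\cdots e_{i_l}$ put $T_u=T_{i_l}\cdots T_{i_1}$. Then $[T_uX:L(\nu)]=[X:L(u\nu)]$.

## 3. Jumps and Temperley–Lieb words

Let $p\le m$ and $S=\{i_1<\dots<i_d\}\subseteq[p,m-1]$. Let $c_1<\dots<c_l$ be the other elements of $[p,m-1]$. Define
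$$w^p_S=e_{c_1}\cdots e_{c_l}\,\iota_m\,e_{i_d}\cdots e_{i_1}.\tag{2}$$
By (1), this operator does not change when $m$ increases. It satisfies
$$w^p_\varnothing=\iota_p,\qquad w^p_S=e_p\,w_S^{p+1}\ \ (p\notin S),\qquad w^p_S=w^{p+1}_{S\setminus\{p\}}\,e_p\ \ (p\in S).$$

**Lemma 1.** *Let all elements of $\alpha$ be less than $p$.*

*(a) The diagrams $w^p_S\alpha\neq\mathbf 0$ with $|S|=d$ are exactly those obtained from $\alpha\cup\{p\}$ by $d$ jumps.*

*(b) If $w^p_S\alpha=w^p_{S'}\alpha\ne\mathbf 0$, then $S=S'$.*

*Proof.* (a) The case $d=0$ is clear. Otherwise let $i=\min S$. By (1), the block $e_p\cdots e_{i-1}$ in (2) commutes with every factor to its right except the last one, $e_i$. Thus
$$w^p_S\alpha=w^{i+1}_{S\setminus\{i\}}\alpha',\qquad\alpha'=e_pe_{p+1}\cdots e_i\,\alpha.$$
If $i$ is free in $\alpha$, then $\alpha'=\mathbf 0$. If $(x,i)$ is a cap of $\alpha$, then $\alpha'=(\alpha\setminus\{x\})\cup\{p\}$.

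The caps $(x,i)$ of $\alpha$ with $i\ge p$ correspond bijectively to the caps $(x,i+2)$ of $\alpha\cup\{p\}$ that enclose $p$. The jump along $(x,i+2)$ produces $\alpha'\cup\{i+1\}$. Induction on $d$ proves (a).

(b) Take $m$ with $S,S'\subseteq[p,m-1]$ and induct on $m-p$; the case $m=p$ is trivial. If $p$ is free in $\alpha$, so are all larger points, and then $S=S'=\varnothing$. So let $(o,p)$ be a cap of $\alpha$, and put $\beta=w^p_S\alpha$.

We claim that $p\notin S$ if and only if $(p,p+1)$ is a cap of $\beta$. There are three cases.

- If $p\notin S$, then $\beta$ lies in the image of $e_p$ and has this cap.
- If $p\in S$ and $p+1\notin S$, then $\beta$ lies in the image of $e_{p+1}$, so $p+1\in\beta$.
- If $p,p+1\in S$, then $p\notin e_{p+1}e_p\alpha$. The remaining operators cannot create $p$, so $p\notin\beta$.

This proves the claim. Hence $p$ belongs to both or to neither of $S$ and $S'$.

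If it belongs to both, apply the induction hypothesis to $e_p\alpha$ and $p+1$.

If it belongs to neither, then $w_S^{p+1}\alpha$ and $w_{S'}^{p+1}\alpha$ both retain the cap $(o,p)$. The operator $e_p$ is injective on diagrams with this cap, because the new partner of $o$ is the old partner of $p+1$ (and $o$ becomes free if $p+1$ was free). So $w_S^{p+1}\alpha=w_{S'}^{p+1}\alpha$, and induction applies again. ∎

## 4. Cohomology and translation

**Proposition 2.** *Let $X\in\mathcal F_{n+1}$.*

*(a) If $j\ne i\pm1$, then $H^s_j(T_iX)\cong T_iH^s_j(X)$.*

*(b) There is a long exact sequence*
$$\cdots\to H^s_i(X)\to H^s_{i+1}(T_iX)\to T_iH^s_{i+1}(X)\to H^{s+1}_i(X)\to\cdots.$$

*(c) $T_iH^s_i(X)=0$.*

*Proof.* Choose an injective resolution $I^\bullet$ of $X$ in the category of all $\mathfrak g$-supermodules. By the PBW theorem each term $I$ is injective over $\mathfrak n$. So is its tensor product with any finite-dimensional $\mathfrak n$-module.

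Therefore $(I^\bullet\otimes W)^{\mathfrak n}$ computes $H^\bullet(\mathfrak n,X\otimes W)$. Moreover, the filtration $\mathbb C\eta_0\subset\mathbb C\eta_0\oplus V\subset W$ induces a filtration of this complex with successive quotients
$$(I^\bullet)^{\mathfrak n}\otimes\eta_0,\qquad(I^\bullet)^{\mathfrak n}\otimes V,\qquad(I^\bullet)^{\mathfrak n}\otimes y_0.$$

We show that $\Omega$ preserves this filtration and compute its action on the quotients. Write $\Omega=\Omega_{-1}+\Omega_0+\Omega_1+\Omega_2$ according to the degree of the first tensor factor. The terms $\Omega_1$ and $\Omega_2$ strictly lower the filtration of $I\otimes W$. Next,
$$\Omega_0=\Omega'+h\otimes(y_0\partial_{y_0}+\eta_0\partial_{\eta_0}),$$
where $\Omega'$ is the corresponding operator for $\mathfrak{pe}(n)$. Finally,
$$\Omega_{-1}=\sum_{a\ge1}(A_{a0}\otimes A^a+C_{a0}\otimes C^a),\qquad A^a=y_0\partial_{y_a}+\eta_a\partial_{\eta_0},\quad C^a=y_0\partial_{\eta_a}-y_a\partial_{\eta_0}.$$

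On $\mathfrak n$-invariants, $x\otimes1=-1\otimes x$ for $x\in\mathfrak n$. Since $C_{a0}$ and $C^a$ are odd, $\Omega_{-1}$ acts there as $1\otimes Z$, where
$$Z=\sum_{a\ge1}(C^aC_{a0}-A^aA_{a0}).$$
Substitution gives $Zy_0=Z\eta_0=0$, and $Zy_a=y_a$, $Z\eta_a=\eta_a$ for $a\ge1$.

So $\Omega$ preserves the filtration and acts on the three quotients as $h\otimes1$, $\Omega'+1$ and $h\otimes1$. In total $h$-eigenvalue $n-j$, their cohomology is as follows.

| Quotient | Cohomology in degree $s$ | Action of $\Omega$ |
|---|---|---|
| $\eta_0$ | $H^s_{j-1}(X)$ | $n-j+1$ |
| $V$ | $H^s_j(X)\otimes V$ | $\Omega'+1$ |
| $y_0$ | $H^s_{j+1}(X)$ | $n-j-1$ |

These spaces are finite-dimensional. In the long exact sequences of the filtration, take the generalized $\Omega$-eigenspace with eigenvalue $n-i$. The whole complex gives $H^s_j(T_iX)$, and the middle row gives $T_iH^s_j(X)$. The first row survives only if $j=i+1$, and the last only if $j=i-1$. This proves (a) and (b).

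For (c) we use $T_i^2=0$. Applying $T_i$ to (b) gives
$$T_iH_i^s(X)\cong T_iH^s_{i+1}(T_iX).$$
Applying (b) to the module $T_iX$, and then (a), gives
$$T_iH^s_{i+1}(T_iX)\cong H_i^{s+1}(T_iX)\cong T_iH_i^{s+1}(X).$$
So $T_iH_i^s(X)$ is independent of $s\ge-1$. It vanishes for $s=-1$. ∎

Define
$$f_j(\kappa,X)=\sum_s[H^s_j(X):L(\kappa)]\,q^s.$$
Write $f\preceq f'$ if $f'-f=(1+q)g$ for a power series $g$ with nonnegative coefficients. Proposition 2(a), (b) and (F2) give
$$f_j(e_i\kappa,X)=f_j(\kappa,T_iX)\qquad(j\ne i\pm1),\tag{3}$$
$$f_i(\kappa,X)\preceq f_{i+1}(\kappa,T_iX)+q\,f_{i+1}(e_i\kappa,X).\tag{4}$$
A diagram with the cap $(i,i+1)$ lies in the image of $e_i$, by (1). So Proposition 2(c) gives
$$f_i(\kappa,X)=0\quad\text{if }(i,i+1)\text{ is a cap of }\kappa.\tag{5}$$
Applying (5) to the term $H^s_{i+1}(T_iX)$ of the long exact sequence gives
$$f_i(\kappa,X)=q\,f_{i+1}(e_i\kappa,X)\quad\text{if }(i+1,i+2)\text{ is a cap of }\kappa.\tag{6}$$

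**Lemma 3.** *Suppose that $\kappa\cap[m-n-1,m+1]=\varnothing$ and that exactly $\ell$ elements of $\kappa$ exceed $m$. Then, for all $X\in\mathcal F_{n+1}$,*
$$f_m(\kappa,X)=q^\ell\,[X:L(\kappa\cup\{m\})].$$

*Proof.* Let $Y\in\mathcal F_r$ and let $\nu$ be typical. By Shapiro's lemma and (F1),
$$[H^s(\mathfrak c,Y):L_0(\nu)]=\dim\operatorname{Ext}^s_{\mathcal F_r}(\Delta(\nu),Y)=\delta_{s,0}[Y:L(\nu)].$$
Suppose that $\zeta+(r-1,\dots,1,0)$ is obtained from the decreasing listing of $\nu$ by a permutation of length $\ell$. The Hochschild–Serre spectral sequence for the ideal $\mathfrak c\subset\mathfrak u_r$, together with Kostant's theorem for $\mathfrak{gl}(r)$, gives
$$\dim H^s(\mathfrak u_r,Y)_\zeta=\delta_{s,\ell}[Y:L(\nu)].\tag{7}$$

We first prove the formula of the lemma whenever $m\notin\kappa$ and $\kappa\cup\{m\}$ is typical. Consider the Hochschild–Serre spectral sequence for $\mathfrak u_{n+1}=\mathfrak u_n\ltimes\mathfrak n$, in the weight $\zeta=(m-n,\mu)$, where $\mu$ has diagram $\kappa$.

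By (7) in rank $n$, the space $H^t(\mathfrak u_n,H^s_m(X))_\mu$ vanishes for $t>0$ and has dimension $[H^s_m(X):L(\kappa)]$ for $t=0$. Hence
$$[H^s_m(X):L(\kappa)]=\dim H^s(\mathfrak u_{n+1},X)_\zeta.$$
Now (7) in rank $n+1$ gives the formula.

Next let $\kappa$ be as in the statement. Form $\kappa'$ by adding $a$ to the $a$-th smallest element of $\kappa$, for each $a$. Then $m\notin\kappa'$ and $\kappa'\cup\{m\}$ is typical.

Move the elements back one step at a time, smallest first. This gives a word $u$ in operators $e_i$ with $|i-m|\ge2$ such that $u\kappa'=\kappa$ and $u(\kappa'\cup\{m\})=\kappa\cup\{m\}$. By (3) and (F2),
$$f_m(\kappa,X)=f_m(\kappa',T_uX)=q^\ell[T_uX:L(\kappa'\cup\{m\})]=q^\ell[X:L(\kappa\cup\{m\})].\qquad∎$$

## 5. Proof of Theorem A

Part 1 is (5). For part 2, put
$$X=L(\lambda),\qquad p=j+\epsilon,\qquad\alpha=\beta_0\setminus\{p\},\qquad\kappa^0=\kappa\setminus K.$$
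Then $\kappa=\iota_K\kappa^0$. Fix $M\ge2$ and let $m=p+nM+n+2$.

**Step 1: move $K$ away.** Let $K'$ be a translate of $K$ to the right, all of whose elements are at least $m+2$. By (1), lowering the elements of $K'$ one step at a time, smallest first, gives a word $u$ in operators $e_i$ with $i\ge j+2$ such that
$$u\,\iota_{K'}=\iota_K$$
as operators on all diagrams. With $Y=T_uX$, equation (3) gives $f_j(\kappa,X)=f_j(\iota_{K'}\kappa^0,Y)$.

**Step 2: pass from $j$ to $p$.** We claim that
$$f_j(\kappa,X)=q^\epsilon f_p(\iota_{K'}\alpha,Y).$$

- If $\epsilon=0$, then $\alpha=\kappa^0$ and there is nothing to prove.
- If $\epsilon=1$, then $(j+1,j+2)$ is a cap of $\kappa^0$ and $e_j\kappa^0=\alpha$. Apply (6).
- If $\epsilon=2$, then $\kappa^0$ has caps $(j,j+3)$ and $(j+1,j+2)$. So $e_j\kappa^0$ has caps $(j,j+1)$ and $(j+2,j+3)$, and $e_{j+1}e_j\kappa^0=\kappa^0=\alpha$. Apply (6) twice.

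**Step 3: iterate the long exact sequence.** Apply (4) successively for $i=p,\dots,m-1$. All these $e_i$ commute with $\iota_{K'}$. In the notation of (2),
$$f_j(\kappa,X)\preceq\sum_{S\subseteq[p,m-1]}q^{\epsilon+|S|}\,f_m\big(\iota_{K'}e_{i_d}\cdots e_{i_1}\alpha,\ T_{c_l}\cdots T_{c_1}Y\big).\tag{8}$$

Consider a term with $d=|S|<M$. In $e_{i_d}\cdots e_{i_1}\alpha$, each $e_i$ acts on a diagram with at most $n$ elements, all less than $i$. The result is $\mathbf 0$ unless $i$ has a partner, and in that case $i$ exceeds the current maximum by at most $n$.

So $e_{i_d}\cdots e_{i_1}\alpha$ is either $\mathbf 0$ or has all its elements less than $p+nM$. By Lemma 3, (F2) and (1), the term of (8) equals
$$q^{\epsilon+|S|+|K|}\,[Y:L(\iota_{K'}w^p_S\alpha)]=q^{\epsilon+|S|+|K|}\,[X:L(\iota_Kw^p_S\alpha)].$$

**Step 4: no cancellation.** Let
$$F=\sum_Sq^{\epsilon+|S|+|K|}\,[X:L(\iota_Kw^p_S\alpha)],$$
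where $S$ runs over all finite sets of integers $\ge p$. The module $X$ is simple and $\iota_K$ is injective. By Lemma 1(b), $F$ is therefore zero or a single power of $q$.

By Step 3,
$$F\equiv f_j(\kappa,X)+(1+q)g\pmod{q^M},$$
where $g$ has nonnegative coefficients. A nonzero coefficient of $g$ in degree at most $M-2$ would force two nonzero coefficients in $F$. Hence $f_j(\kappa,X)\equiv F\pmod{q^{M-1}}$.

Since $M$ is arbitrary, $f_j(\kappa,X)=F$. Lemma 1(a) turns this into the stated rule. ∎

## 6. Proof of Theorem B

### 6.1 Three coefficient modules

Let $n\ge3$ and $L_b=L(1^b,0^{n+1-b})$ for $b=0,1,2$. These are the modules $\mathbb C$, $W$ and $\mathfrak s$.

**Proposition 4.** *The composition factors of $H^{s,s}(L_b)$ have the following highest weights, each occurring once:*

- *$(2^b,\nu)$ for $\nu\in\Phi_{n-b}(s-b)$;*
- *$(2^{b-1},0^{n+1-b})$, if $b\ge1$ and $s=b+2$;*
- *the weights (III), if $(n,b)=(3,2)$.*

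*The only nonzero groups $H^{k,s}(L_b)$ with $k\ne s$ are*
$$H^{-1,0}(W),\quad H^{-1,0}(\mathfrak s),\quad H^{0,1}(\mathfrak s),\quad H^{1,2}(\mathfrak s)\cong V,\quad H^{2,3}(\mathfrak s)\cong\mathbb C.$$

*Proof.* We read Theorem A backwards. A composition factor corresponds to the following choices:

1. a presentation $\lambda=\iota_K\beta$ with $\beta\neq\varnothing$;
2. a diagram $\beta_0$ from which $\beta$ is reached by $d$ jumps;
3. an $\epsilon\in\{0,1,2\}$ such that, with $j=\max\beta_0-\epsilon$, we have $[j,j+\epsilon]\subseteq\beta_0$ and all elements of $K$ are at least $j+2$.

Then $s=d+\epsilon+|K|$ and $\kappa=\kappa^0\cup K$. Here $\kappa^0=\beta_0\setminus\{j\}$ if $\epsilon\le1$, and $\kappa^0=\beta_0\setminus\{j+2\}$ if $\epsilon=2$.

To undo a jump, one deletes $z=\max\beta$ and adds a point $x$, below the new maximum, whose partner is then $z+1$.

For an interval $\beta=[0,t]$ with $t\ge1$, the only candidate is $x=-1$. Its partner is $2t$, which forces $t=1$. A one-element diagram has no predecessor. So $[0,1]$ is reached in $d$ jumps precisely from $[-d,1-d]$, and the other intervals $[0,t]$ have no predecessor.

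For $\beta=[0,t]$, the choices before imposing the condition on $K$ are therefore these.

| $j$ | $\kappa^0$ | Condition |
|---|---|---|
| $t$ | $[0,t-1]$ | $t\ge0$ |
| $t-1$ | $[0,t]\setminus\{t-1\}$ | $t\ge1$ |
| $t-2$ | $[0,t-1]$ | $t\ge2$ |
| any $j\le0$ | $\{j-1\}$ | $t=1$ |
| any $j\le-1$ | $\{j+1\}$ | $t=1$ |

Since $|K|=n-t$, every row has $s=n-j$ and so contributes to $H^{s,s}$.

Put $a=n+1-b\ge2$. The diagram of $L_b$ is $\lambda=[0,a-1]\cup[a+1,n+1]$. The sets $K$ are the left ends of families of caps that contain every cap nested inside one of their members. The caps starting in either of the two intervals of $\lambda$ are nested. Those of the second interval lie inside the cap starting at $a-2$, but outside $(a-1,a)$. This leaves three cases.

**(i) $K=\lambda\setminus[0,t]$ and $\beta=[0,t]$, with $0\le t\le a-1$.** The condition on $K$ excludes only the first row with $t<a-1$. The subset $[a+1,n+1]$ of $\kappa$ gives the initial entries $2^b$ of the weight. With $r=a-1$ and $t'=s-b=r-j$, the five rows give the remaining entries
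$$(0^r),\quad(1^{t'},0^{r-t'}),\quad(1^{t'-2},0^{r-t'+2}),\quad(1^{r-1},r-t'-1),\quad(1^{r-1},r-t'+1).$$
Their ranges are $t'=0$, $1\le t'\le r$, $2\le t'\le r$, $t'\ge r$ and $t'\ge r+1$ respectively. This is $\Phi_{n-b}(s-b)$.

**(ii) $K=\{a-1\}\cup[a+c+1,n+1]$ and $\beta=[0,a+c-2]$, with $1\le c\le b$.** Here we need $j\le a-3$.

If $a\ge3$, only the third row with $c=1$ qualifies. It gives $(2^{b-1},0^a)$ in degree $b+2$.

If $a=2$, then $(n,b)=(3,2)$. Only the last two rows qualify, with $c=1$ and $j\le-1$. They give $(2,0,2-s)$ and $(2,0,4-s)$ for $s\ge4$.

**(iii) $K=[a+c+1,n+1]$ and $\beta=[0,a-1]\cup[a+1,a+c]$, with $1\le c\le b$.** Suppose first that $d=0$. Then $\epsilon=0$ requires $c=b$ and contributes to $H^{-1,0}$. The choice $\epsilon=1$ requires $c=2$ and contributes to $H^{0,1}$. The choice $\epsilon=2$ is impossible.

To undo a jump, the only candidates are $x=a$ and $x=-1$.

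The point $x=a$ works exactly when $c=2$, and gives $\beta_0=[0,n]$. The choices $\epsilon=0,1,2$ then give $\mathbb C$, $V$ and $\mathbb C$ in $H^{0,1}$, $H^{1,2}$ and $H^{2,3}$.

The point $x=-1$ has partner $2(a+c)-2$. This equals $a+c+1$ only for $a=2$ and $c=1$. Then $\beta_0=[-1,1]$ and $K=\{4\}$. We obtain $(2,-1,-1)$, $(2,0,-1)$ and $(2,-1,-1)$ in $H^{2,2}$, $H^{3,3}$ and $H^{4,4}$.

Neither $[0,n]$ nor $[-1,1]$ has a predecessor, so the list is complete. ∎

### 6.2 Parts 1–3

For $\mathfrak a=\mathfrak s_0$, the assertions are Proposition 4 with $b=2$.

The map $x\mapsto x\eta_0$ gives an exact sequence of modules over $\mathfrak{pe}(n)\ltimes\mathfrak n$:
$$0\to\mathfrak n\oplus\mathfrak{spe}(n)\to\mathfrak s\to W\to0.$$
The last map lowers the eigenvalue of $h$ by one. For $k\ge1$, Proposition 4 shows that $H^{k-1,s}(W)=0$ unless $s=k-1$, and that $H^{k,k-1}(\mathfrak s)=0$. The long exact sequence therefore gives (I), with
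$$\mathsf R_s=H^{s-1,s-1}(W),$$
together with isomorphisms $H^{k,k+1}_{\mathfrak{spe}(n)}\cong H^{k,k+1}(\mathfrak s)$.

When $\mathfrak a_*=\mathfrak n\oplus\mathfrak a$, cochains of eigenvalue $k$ exist only in degrees $k$ and $k+1$. This settles $\mathfrak a=\mathfrak{spe}(n)$.

Now let $\mathfrak a\not\subseteq\mathfrak s_0$. We first show that $H^{k,k+1}_{\mathfrak a}=0$ for $k\ge1$.

If $\mathfrak a\ne\mathfrak g_0$, the differential $\mathfrak n^*\otimes\mathfrak a\to\Lambda^2\mathfrak n^*\otimes\mathfrak n$ is injective, because the first prolongation vanishes. Both spaces have dimension $4n^3$, so it is surjective. It is then also surjective for $\mathfrak g_0\supset\mathfrak{pe}(n)$. Multiplying by $\Lambda^{k-1}\mathfrak n^*$ proves the vanishing.

Put $\mathfrak a'=\mathfrak a\cap\mathfrak s_0$. Then $\mathfrak a_*/\mathfrak a'_*\cong\mathbb C$, so for $k\geq1$ we get
$$0\to H^{k,k}_{\mathfrak a'}\to H^{k,k}_{\mathfrak a}\to H^{k,k}(\mathbb C)\to H^{k,k+1}_{\mathfrak a'}\to0.$$
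In degrees other than $k$ and $k+1$, the groups for $\mathfrak a$ and $\mathfrak a'$ agree.

The last term is $\mathbb C$ for $k=2$ and zero for $k\ge3$. This gives (II), with $\mathsf F_2=L(1,1,0^{n-2})$ and $\mathsf F_s=H^{s,s}(\mathbb C)=\Lambda^s\mathfrak n^*$ for $s\ge3$. Proposition 4 supplies all the composition factors.

### 6.3 Part 4

Identify $\mathfrak g$ with $S^2W$, up to parity. Then $\mathfrak s$ is the kernel of the invariant functional $\Box=\sum_{a\ge0}\partial_{y_a}\partial_{\eta_a}$. Also
$$\mathfrak g_0=S^2V\oplus\mathbb Cy_0\eta_0,\qquad\mathfrak g_1=y_0V,\qquad\mathfrak{spe}(n)=S^2V\cap\ker\Box.$$

The cochain complex is $\mathbb C[x_1,\dots,x_n,\xi_1,\dots,\xi_n]\otimes S^2W$, with $x_a$ even and $\xi_a$ odd. The algebra $\mathfrak{pe}(n)$ acts on $(x,\xi)$ by the same formulas as on $(y,\eta)$. The differential is
$$\partial=\sum_{a\ge1}(\xi_aA_{a0}-x_aC_{a0})=\omega\,\partial_{y_0}+\eta_0D,$$
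where
$$\omega=\sum_{a\ge1}(\xi_ay_a-x_a\eta_a),\qquad D=\sum_{a\ge1}(x_a\partial_{y_a}+\xi_a\partial_{\eta_a}).$$
The element $\omega$ is odd and $\mathfrak{pe}(n)$-invariant, and $D\omega=0$.

**Sequence (I) splits for $s\ge3$.** Let $\mathcal P^{k,l}$ be the space of polynomials of degree $k$ in $(x,\xi)$ and degree $l$ in $(y_a,\eta_a)_{a\ge1}$. Then $H^{s,s}_{\mathfrak{spe}(n)}\subseteq\mathcal P^{s,2}$, and $\mathsf R_s$ consists of those of its elements that are coboundaries in the complex for $\mathfrak s$.

For $G\in\mathcal P^{s-1,1}$ we have $\partial(y_0G)=\omega G+y_0\eta_0DG$. Hence
$$\mathsf R_s=\omega\cdot(\mathcal P^{s-1,1}\cap\ker D).$$

The operators $D$ and $D^-=\sum_{a\geq1}(y_a\partial_{x_a}+\eta_a\partial_{\xi_a})$ generate a locally finite action of $\mathfrak{sl}_2$. This action commutes with $\mathfrak{pe}(n)$ and with multiplication by $\omega$. So does the projection $\pi$ onto $\ker D$ along $\operatorname{im}D^-$, and $\pi$ preserves bidegree.

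The odd operator $\Box'=\sum_{a\ge1}(\partial_{y_a}\partial_{\xi_a}+\partial_{x_a}\partial_{\eta_a})$ is contraction with the invariant form, so it supercommutes with $\mathfrak{pe}(n)$. Writing $N_x$ for the degree in the variables $x_a$, and similarly for the others, we have
$$\Box'\omega+\omega\Box'=(N_y+n-N_\xi)-(N_x+n-N_\eta).$$
On $\mathcal P^{s,2}$ this is the scalar $2-s$. Consider the equivariant map
$$\mathcal P^{s,2}\to\mathsf R_s,\qquad F\mapsto\frac{\omega\,\pi(\Box'F)}{2-s}.$$
If $F\in\mathsf R_s$, then $\omega F=0$ and $\pi F=F$, so this map fixes $F$. It is therefore a retraction, and (I) splits.

**Sequence (II) does not split.** Up to a nonzero scalar and the sign rule, the map to $\mathsf F_s$ is induced by $\Box$. The vector $x_1^s\in\mathsf F_s$ is killed by all $B_{ab}$ with $a,b\ge1$.

A splitting over $\mathfrak{spe}(n)$ would lift $x_1^s$ to a class killed by these $B_{ab}$. Take the component of that class with $\tau$-eigenvalue $s$. This gives a cocycle $F\in\Lambda^s\mathfrak n^*\otimes\mathfrak g_0$ of $\tau$-eigenvalue $s$ such that $\Box F\ne0$ and every $B_{ab}F$ is a coboundary.

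The cochain $B_{ab}F$ has $\tau$-eigenvalue $s+2$, whereas the eigenvalues on $\Lambda^{s-1}\mathfrak n^*\otimes\mathfrak g_1$ are at most $s$. So $B_{ab}F=0$.

The eigenvalue of $F$ forces
$$F=\sum_{a\ge1}(P_a\xi_a+Q_a\eta_a)+Q_0\,y_0\eta_0,$$
where $P_a,Q_a$ are polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$, and $Q_0$ is a polynomial in $x$ alone.

The equation $B_{aa}F=0$ reads $x_aP_a+y_aQ_a=0$. Hence $P_a=y_aR_a$ and $Q_a=-x_aR_a$ for some polynomial $R_a$. The equation $B_{ab}F=0$ then reads
$$(x_ay_b-x_by_a)(R_b-R_a)=0.$$
So all the $R_a$ equal one polynomial $R$, and $F=R\omega+Q_0y_0\eta_0$. Finally,
$$\partial F=(DR-Q_0)\,\eta_0\omega,\qquad\Box F=Q_0-DR.$$
Thus $\partial F=0$ forces $\Box F=0$, a contradiction. ∎
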